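\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\LL}{\mathbf{L^1}}
\newcommand{\Lloc}{\mathbf{L^1_{loc}}}
\newcommand{\pos}[1]{\left[#1\right]_+}

\begin{document}

\title{Two-Phase Traffic with an Autonomous Vehicle:\\ A Short Existence Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garavello and Marcellini proved that the Two-Phase traffic model, coupled with
an autonomous vehicle through a moving flux constraint, has a global solution
for all data and controls of bounded variation. We give a short and
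self-contained proof of their theorem. It is based on a finite system of
ordinary differential equations and uses neither Riemann solvers nor wave
interaction estimates.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35L65, 90B20, 65M08
\end{abstract}

\section{Introduction}

We consider a road on which an autonomous vehicle (AV) acts as a moving
bottleneck. The surrounding traffic follows the Two-Phase model
of~\cite{CMR}, and the coupled problem reads
\begin{equation}
  \label{eq:CP}
  \left\{
    \begin{array}{l}
      \partial_t \rho + \partial_x \left(\rho\, v(\rho,w)\right) = 0
      \\
      \partial_t (\rho w) + \partial_x \left(\rho w\, v(\rho,w)\right) = 0
      \\[2pt]
      \dot y(t) = \min\left\{u(t),\, v(\rho,w)(t,y(t)+)\right\}
      \\[2pt]
      \rho \left(v(\rho,w) - \dot y(t)\right) \le F_\alpha(w,\dot y(t))
      \qquad \text{at } x = y(t)
      \\[2pt]
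      (\rho,w)(0,\cdot) = (\rho_0,w_0), \qquad y(0) = y_0 .
    \end{array}
  \right.
\end{equation}
The unknowns are the density $\rho$, the maximal speed $w$ of each driver and
the position $y$ of the AV. Cars move at speed
$v(\rho,w) = \min\{V_{\max}, w\psi(\rho)\}$, the control $u$ is the speed that
the AV tries to keep, and $F_\alpha$ bounds the rate at which cars overtake it.

Garavello and Marcellini~\cite[Theorem~3.1]{GM} proved that~\eqref{eq:CP} has a
global solution whenever $(\rho_0,w_0)$ and $u$ have finite total variation.
Their proof, the only one we know of, is by wave-front tracking. It
distinguishes seven kinds of waves, treats collisions and jumps of the control
in thirteen lemmas, and then shows that only finitely many interactions occur.

In this paper we prove the same theorem with a finite volume scheme, continuous
in time, on a grid that moves with the AV. The usual obstacle to this approach
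is that averaging $(\rho,\rho w)$ over a cell makes $v$ oscillate at contact
discontinuities; see~\cite{ChalonsGoatin}. We therefore never average $w$. Each
car keeps its own $w$, and the state of a congested cell is the common speed at
which its cars would fill it exactly. With this choice the scheme has the sign
structure of a monotone scheme for a \emph{scalar} law. One sign rule for the
numerical flux, Lemma~\ref{le:sign}, then gives both the total variation bound
and an entropy inequality, and the latter identifies the speed of the AV in the
limit. Weak convergence of the approximate speeds suffices, so the estimate on
$\tv(\dot y)$ used in~\cite{GM} is neither needed nor proved here.

Several ingredients come from earlier work. Point constraints for scalar laws
were studied in~\cite{ColomboGoatin}, and moving ones in~\cite{DMG,GGLP}.
Truncating a monotone numerical flux at the constraint is due to Andreianov,
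Goatin and Seguin~\cite{AGS}. Sylla~\cite{Sylla} did this in the frame of the
vehicle, for a scalar model in which the vehicle reacts to an averaged density.
The sign argument for the total variation goes back to Harten~\cite{Harten} and
Osher~\cite{Osher}. Functionals that discount the non-classical jump appear
in~\cite{ADR,ColomboGoatin,GM} and, for a scalar scheme,
in~\cite{CancesSeguin}. Writing $w$ as a function of the label of a car is
standard, see~\cite{LK}, as is the conservation of $\rho\gamma(w)$ for
arbitrary $\gamma$, see~\cite{Panov}. Our entropies are those of Andreianov,
Donadello and Rosini~\cite{ADR}, used for a two-phase model with a fixed
constraint in~\cite{BDDR}. As in~\cite{GGLP,GM}, we recover the flux at the AV
from a balance on one side of it. For the model without the AV, an existence
proof by follow-the-leader approximations was recently given in~\cite{CGM}.

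Section~\ref{sec:basic} lists the assumptions and introduces the numerical
flux. Section~\ref{sec:CP} states and proves the theorem. Its last subsection,
which is not part of the proof, checks that the solution has the expected
jumps. The appendix contains an elementary lemma on traces.

\section{Basic Properties and the Numerical Flux}
\label{sec:basic}

Write $V = V_{\max}$, $I = [w_{\min},w_{\max}]$, $\R^+ = [0,+\infty[$ and
$\pos{r} = \max\{r,0\}$. The state space $[0,R]\times I$ is the union of the
free phase $F = \{w\psi(\rho) \ge V\}$ and the congested phase
$C = \{w\psi(\rho) \le V\}$. Our assumptions are the following.
\begin{enumerate}[label=\textbf{(H-\arabic*)},
  ref=\textup{\textbf{(H-\arabic*)}}, align=left]
\item \label{H1} $R > 0$ and $0 < V < w_{\min} < w_{\max}$.
\item \label{H2} $\psi \in \mathbf{C^2}([0,R];[0,1])$, $\psi(0) = 1$,
  $\psi(R) = 0$ and $\psi' < 0$ on $[0,R]$.
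\item \label{H3}
  $\lambda_1(\rho,w) = w\left(\rho\psi'(\rho) + \psi(\rho)\right)
  \le -\bar\lambda$ on $C$, for some $\bar\lambda > 0$.
\item \label{H4} $F_\alpha(w,\sigma) = a(w)(V-\sigma)$, where
  $a\colon I \to [0,R]$ is Lipschitz and $w\psi(a(w)) \ge V$ for all $w \in I$.
\end{enumerate}
They follow from those of~\cite{GM}. There $a$ is called $F_{\alpha,1}$, is
nondecreasing and satisfies $\psi(a(w_{\max})) > V/w_{\min}$, and
$\rho\psi(\rho)$ is moreover concave.

The letter $M$ denotes positive constants that depend only on the quantities
in~\ref{H1}--\ref{H4} and on the total variations of $(\rho_0,w_0)$ and $u$.

We replace $\rho$ by a coordinate $z \in [0,2V]$, which equals the speed in $C$
and keeps increasing through $F$ up to the vacuum. Namely $\rho = P(z,w)$, where
\begin{equation*}
  P(z,w) =
  \begin{cases}
    \psi^{-1}(z/w), & 0 \le z \le V,
    \\
    (2 - z/V)\, \psi^{-1}(V/w), & V \le z \le 2V .
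  \end{cases}
\end{equation*}
The function $P$ is Lipschitz, $P(0,w) = R$, $P(2V,w) = 0$, and
$P(z,w) \ge \rho_c := \psi^{-1}(V/w_{\min}) > 0$ for $z \le V$. Moreover, for
all $w,w' \in I$,
\begin{equation}
  \label{eq:P}
  \partial_z P \le -\frac1M,
  \qquad
  P(z,w) \le M P(z,w'),
  \qquad
  v(P(z,w),w) = \min\{z,V\} .
\end{equation}
In particular $(z,w) \mapsto (\rho,w)$ is a bi-Lipschitz map of
$[0,2V]\times I$ onto $F \cup C$. The flux $\rho(v-s)$ seen by an observer with
speed $s \in [0,V]$ is
\begin{equation*}
  f(z,w,s) = P(z,w)\left(\min\{z,V\} - s\right).
\end{equation*}

\begin{lemma}
  \label{le:J}
  There are Lipschitz functions $\hat z \in [u,V]$ and $\check z \in [V,2V]$ of
  $(w,u) \in I\times[0,V]$ such that $f(z,w,u) \ge F_\alpha(w,u)$ for
  $z \in J(w,u) := [\hat z,\check z]$, and $f(z,w,u) \le F_\alpha(w,u)$ for
  $z \notin J(w,u)$.
\end{lemma}

\begin{proof}
  Let $D(z) = f(z,w,u) - F_\alpha(w,u)$. On $[V,2V]$ we have
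  $D = (P-a)(V-u)$, and $P(V,w) \ge a(w)$ by~\ref{H4}. Let $\check z$ be the
  zero of $P - a$ in this interval. On $[0,V]$ we have
  $D' = (\lambda_1 - u)\,\partial_z P \ge \bar\lambda/M$ by~\ref{H3}, and
  $D(u) \le 0 \le D(V)$. Let $\hat z$ be the zero of $D$ in $[u,V]$. Both are
  zeros of Lipschitz functions of $(z,w,u)$ whose slope in $z$ is bounded away
  from $0$, so they are Lipschitz in $(w,u)$.
\end{proof}

Between a left state $z_l$ and a right state $z_r$ we use the upwind flux
\begin{equation*}
  g(z_l,z_r,w,s)
  = P(z_l,w)\pos{\min\{z_r,V\} - s} - P(z_r,w)\pos{s - z_r} .
\end{equation*}
At the AV we take $s = \min\{u,z_r\}$ and truncate $g$ at $F_\alpha(w,u)$,
which gives
\begin{equation}
  \label{eq:gc}
  g^c(z_l,z_r,w,u)
  = \min\left\{P(z_l,w)\pos{\min\{z_r,V\} - u},\, F_\alpha(w,u)\right\} \ge 0 .
\end{equation}

\begin{lemma}
  \label{le:sign}
  Let $\kappa$ belong to the closed interval with endpoints $z_l$ and $z_r$.
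  \begin{enumerate}
  \item $g \ge f(\kappa,w,s)$ if $z_l < z_r$, and $g \le f(\kappa,w,s)$
    otherwise.
  \item Let $s = \min\{u,z_r\}$. Then $g^c \ge f(\kappa,w,s)$ if $z_l < z_r$
    and $\kappa \notin J(w,u)$, and $g^c \le f(\kappa,w,s)$ otherwise.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The flux $g$ is nonincreasing in $z_l$ and nondecreasing in $z_r$, and
  $g(\kappa,\kappa,w,s) = f(\kappa,w,s)$. This proves 1. Since
  $g^c = \min\{g,F_\alpha(w,u)\}$, it also proves 2 when $z_l \ge z_r$. Let
  $z_l < z_r$. If $z_r \ge u$, then $s = u$, and 2 follows from 1 and
  Lemma~\ref{le:J}. If $z_r < u$, then $\kappa \le s < u \le \hat z$, so
  $\kappa \notin J(w,u)$ and $f(\kappa,w,s) \le 0 \le g^c$.
\end{proof}

\section{The Cauchy Problem}
\label{sec:CP}

We use the notion of solution of~\cite[Definition~3.1]{GM}.

\begin{definition}
  \label{def:sol}
  Let $(\rho^*,w^*)\colon \R^+\times\R \to F\cup C$ be continuous in time for
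  the $\LL(\R)$ distance, and let $y\colon \R^+ \to \R$ be locally Lipschitz.
  Put $v^* = v(\rho^*,w^*)$. These functions solve~\eqref{eq:CP} if
  \begin{enumerate}
  \item the two conservation laws hold in the sense of distributions in
    $\{t>0,\ x < y(t)\}$ and in $\{t>0,\ x > y(t)\}$;
  \item $(\rho^*,w^*)(t,\cdot)$ has finite total variation for a.e.\ $t$;
  \item $(\rho^*,w^*)(0,\cdot) = (\rho_0,w_0)$ a.e.;
  \item $y(0) = y_0$ and $\dot y(t) = \min\{u(t), v^*(t,y(t)+)\}$ for a.e.\ $t$;
  \item for a.e.\ $t$, both one-sided limits of
    $\rho^*(v^* - \dot y(t)) - F_\alpha(w^*,\dot y(t))$ at $x = y(t)$ are
    nonpositive.
  \end{enumerate}
\end{definition}

\begin{remark}
  In~\cite{GM} the time continuity is written
  $\mathbf{C^0}(\R^+;\LL(\R;F\cup C))$. Since $w^* \ge w_{\min}$ is not
  integrable, this has to refer to the $\LL$ distance, as above.
\end{remark}

\begin{theorem}
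  \label{thm:main}
  Assume \ref{H1}--\ref{H4}. Let $u\colon \R^+ \to [0,V]$ and
  $(\rho_0,w_0)\colon \R \to F\cup C$ have finite total variation, and let
  $y_0 \in \R$. Then~\eqref{eq:CP} has a solution. It satisfies the two
  conservation laws in the whole of $]0,+\infty[\times\R$ and, for all
  $t,t' \ge 0$,
  \begin{equation}
    \label{eq:bounds}
    \tv\,(\rho^*,w^*)(t) \le M,
    \qquad
    \left\|(\rho^*,w^*)(t) - (\rho^*,w^*)(t')\right\|_{\LL(\R)} \le M|t-t'| .
  \end{equation}
\end{theorem}

The proof occupies the next three subsections. By translation we may take
$y_0 = 0$. We work in the variable $\xi = x - y(t)$.

\subsection{Finite Volume Approximate Solution}

Fix $\eps \in \,]0,R[$. By truncation and mollification, choose smooth functions
$(\bar\rho,\bar w)\colon \R \to [\eps,R]\times I$ and
$u_\eps\colon \R^+ \to [0,V]$, with compactly supported derivatives and total
variations at most $M$, that converge in $\Lloc$ to $(\rho_0,w_0)$ and $u$ as
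$\eps \to 0$. The car that starts at $x$ receives the label $\int_0^x\bar\rho$,
and we define $W\colon \R \to I$ by
\begin{equation*}
  W\left(\int_0^x \bar\rho\right) = \bar w(x).
\end{equation*}
Then $W$ is smooth, $W'$ has compact support and $\|W'\|_{\LL} \le M$. Choose
$h \in \,]0,\eps]$ with $h\|W''\|_{\LL} \le 1$ and an integer $n$ with
$nh \ge 1/\eps$. For $-n \le j < n$, cell $j$ is the interval
$jh \le \xi < (j+1)h$.

The unknowns are the labels $N_{-n}(t) < \dots < N_n(t)$ of the cars at the
points $\xi = jh$. Put $d_j = N_{j+1} - N_j$, $W_j = W(N_j)$ and
\begin{equation*}
  E_j(\kappa) = \int_{N_j}^{N_{j+1}} \frac{dm}{P(\kappa,W(m))} - h,
  \qquad \kappa \in [0,2V[ .
\end{equation*}
The integral is the length of road that the cars of cell $j$ would occupy if
they all had $z = \kappa$. We define the state of the cell by
\begin{equation*}
  z_j = \min\left\{\kappa \ge 0 \colon E_j(\kappa) \ge 0\right\}.
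\end{equation*}
The function $E_j$ is locally Lipschitz in $(\kappa,N_j,N_{j+1})$, satisfies
$\partial_\kappa E_j \ge d_j/M$ and tends to $+\infty$ as $\kappa \to 2V$. Hence
$z_j$ is a locally Lipschitz function of $(N_j,N_{j+1})$. Since
$E_j(0) = d_j/R - h$, we have $E_j(z_j) = 0$ if $d_j \le Rh$, and $z_j = 0$ if
$d_j \ge Rh$. At the ends set $z_{-n-1} = z_{-n}$ and $z_n = z_{n-1}$, and
likewise for $d_j$.

The approximate speed of the AV is $s_\eps = \min\{u_\eps,z_0\}$, and the
scheme is
\begin{equation}
  \label{eq:scheme}
  \dot N_j = -q_j,
  \quad
  N_j(0) = \int_0^{jh}\bar\rho,
  \quad
  q_j =
  \begin{cases}
    g(z_{j-1},z_j,W_j,s_\eps), & 0 < |j| \le n,
    \\
    g^c(z_{-1},z_0,W_0,u_\eps), & j = 0 .
  \end{cases}
\end{equation}

\begin{proposition}
  System~\eqref{eq:scheme} has a solution for all $t \ge 0$, with
  $0 < d_j \le Rh$. In particular $E_j(z_j) = 0$. Moreover
  \begin{equation}
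    \label{eq:q}
    -M d_j \le h\, q_j \le M d_{j-1} .
  \end{equation}
\end{proposition}

\begin{proof}
  The right-hand side is bounded and locally Lipschitz on the open set where
  all $d_j$ are positive. There, $E_j(z_j) \ge 0$ and~\eqref{eq:P} give
  $hP(z_j,w) \le M d_j$ for every $w \in I$, and~\eqref{eq:q} follows. Thus
  $\dot d_j = q_j - q_{j+1} \ge -M d_j/h$, so no $d_j$ tends to zero in finite
  time and the solution is global. Whenever $d_j \ge Rh$ we have $z_j = 0$,
  hence $q_j \le -Rs_\eps \le q_{j+1}$ and $\dot d_j \le 0$. As
  $d_j(0) \le Rh$, this gives $d_j \le Rh$ for all times.
\end{proof}

The scheme has many conservation laws. For every Lipschitz
$\gamma\colon I \to \R$,
\begin{equation}
  \label{eq:cons}
  \Gamma_j := \int_{N_j}^{N_{j+1}} \gamma(W(m))\,dm
  \qquad \text{satisfies} \qquad
  \dot\Gamma_j = \gamma(W_j)\,q_j - \gamma(W_{j+1})\,q_{j+1} .
\end{equation}
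Take $\gamma = 1/P(\kappa,\cdot)$, with $\kappa$ fixed. Since
$f(\kappa,w,s)/P(\kappa,w)$ does not depend on $w$, we obtain the key identity
\begin{equation}
  \label{eq:E}
  \partial_t E_j(\kappa) = Q_j(\kappa) - Q_{j+1}(\kappa),
  \qquad
  Q_j(\kappa) := \frac{q_j - f(\kappa,W_j,s_\eps)}{P(\kappa,W_j)} .
\end{equation}
For $\kappa$ between $z_{j-1}$ and $z_j$, the sign of $Q_j(\kappa)$ is given by
Lemma~\ref{le:sign}.

\subsection{Total Variation Estimates}

Since the labels are ordered, $\sum_j |W_{j+1} - W_j| \le \|W'\|_{\LL} \le M$.
Since $\dot N_0 \le 0$, the total variation of $t \mapsto W_0(t)$ has the same
bound. Recall that $\frac{d}{dt}\pos{p} = \mathbf{1}_{\{p>0\}}\,\dot p$ a.e.\
for every locally Lipschitz $p$.

\begin{lemma}
  \label{le:TV}
  For all $t \ge 0$ we have $\sum_j |z_j - z_{j-1}| \le M$.
\end{lemma}

\begin{proof}
  Let $J = [\hat z,\check z] = J(W_0(t),u_\eps(t))$. By Lemma~\ref{le:J}, its
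  endpoints have total variation in time at most $M$. The function
  $K(z) = \pos{z - \check z} - \pos{\hat z - z}$ vanishes on $J$ and has slope
  $1$ elsewhere. Define
  \begin{equation*}
    \mathcal F(t) = \sum_{j \ne 0} \pos{z_j - z_{j-1}}
    + \pos{K(z_0) - K(z_{-1})} .
  \end{equation*}
  This is the increasing variation of $(z_j)$, except that the part of the jump
  at the AV lying in $J$ is not counted.

  For $\kappa \in \{z_{j-1},z_j\}$, put $\theta_j(\kappa) = 1$ if
  $z_{j-1} < z_j$ and, in the case $j = 0$, also $\kappa \notin J$. Put
  $\theta_j(\kappa) = 0$ otherwise. Differentiating $\mathcal F$ and collecting
  the terms with $\dot z_j$, we get for a.e.\ $t$
  \begin{equation}
    \label{eq:dF}
    \dot{\mathcal F} \le
    \sum_{j=-n}^{n-1} \left(\theta_j(z_j) - \theta_{j+1}(z_j)\right)\dot z_j
    + \left|\frac{d\hat z}{dt}\right| + \left|\frac{d\check z}{dt}\right| .
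  \end{equation}
  We claim that no term of the sum is positive. In the identity $E_j(z_j) = 0$,
  the difference quotients of $E_j$ in $\kappa$ lie locally between two
  positive constants. So, by~\eqref{eq:E}, $\dot z_j$ is a positive multiple of
  $Q_{j+1}(z_j) - Q_j(z_j)$. Lemma~\ref{le:sign} says that $Q_j(\kappa) \ge 0$
  if $\theta_j(\kappa) = 1$, and $Q_j(\kappa) \le 0$ if $\theta_j(\kappa) = 0$.
  Therefore $\dot z_j \le 0$ when its coefficient in~\eqref{eq:dF} is $1$, and
  $\dot z_j \ge 0$ when it is $-1$. This proves the claim, and
  $\mathcal F(t) \le \mathcal F(0) + M$.

  Write $\bar\rho = P(\bar z,\bar w)$. At $t = 0$, the identity $E_j(z_j) = 0$
  says that $P(\bar z,\bar w)/P(z_j,\bar w)$ has mean value $1$ on cell $j$.
  Hence $z_j(0)$ is a value of $\bar z$ in that cell, and
  $\mathcal F(0) \le \tv(\bar z) \le M$. Finally, $|r| = 2\pos{r} - r$ gives
  $\sum_j |z_j - z_{j-1}| \le 2(\mathcal F + 2V) + 2V$.
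\end{proof}

\begin{lemma}
  \label{le:time}
  For all $t \ge 0$, with $M_\gamma$ depending also on $\gamma$,
  \begin{gather}
    \label{eq:consistency}
    \sum_j \left|q_j - f(z_j,W_j,s_\eps)\right| \le M,
    \qquad
    \sum_j \left|\frac{\Gamma_j}{h} - P(z_j,W_j)\gamma(W_j)\right|
    \le M_\gamma,
    \\
    \label{eq:time}
    \sum_j \left(|\dot d_j| + h\,|\dot W_j|\right) \le M .
  \end{gather}
\end{lemma}

\begin{proof}
  In the first sum the term $j = 0$ is bounded, and every other term is at most
  $M|z_j - z_{j-1}|$. Next, $\Gamma_j/h$ is the mean of $P(z_j,W)\gamma(W)$ for
  the probability measure $dm/(hP(z_j,W))$ on $[N_j,N_{j+1}]$. So the $j$-th
  term of the second sum is at most $M_\gamma\int_{N_j}^{N_{j+1}}|W'|$. This
  proves~\eqref{eq:consistency}.

  The first bound in~\eqref{eq:consistency} and the variation bounds for
  $(z_j)$ and $(W_j)$ give $\sum_j|\dot d_j| = \sum_j |q_j - q_{j+1}| \le M$.
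  Finally $\dot W_j = -W'(N_j)\,q_j$, so that, by~\eqref{eq:q} and
  $d_j \le Rh$,
  \begin{equation*}
    \sum_j h\,|\dot W_j|
    \le M \sum_j d_j \max_{[N_j,N_{j+1}]} |W'|
    \le M\left(\|W'\|_{\LL} + Rh\,\|W''\|_{\LL}\right) \le M .
    \qedhere
  \end{equation*}
\end{proof}

\subsection{Existence of a Solution}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\rho_\eps$, $w_\eps$, $z_\eps$, $q_\eps$ be the step functions of $\xi$
  equal to $d_j/h$, $W_j$, $z_j$, $q_j$ on cell $j$. Their domains exhaust $\R$,
  and all convergences below are local. By Lemmas~\ref{le:TV}
  and~\ref{le:time} with $\gamma = 1$, the pair $(\rho_\eps,w_\eps)$ has total
  variation at most $M$ and is $M$-Lipschitz in time for the $\LL$ distance. By
  the theorems of Helly and Ascoli--Arzel\`a, along a sequence $\eps \to 0$ it
  converges in $\mathbf{C^0}([0,T];\Lloc(\R))$ for every $T$. The limit
  $(\rho,w)$ obeys the bounds~\eqref{eq:bounds} and equals $(\rho_0,w_0)$ at
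  $t = 0$. By~\eqref{eq:consistency}, $z_\eps \to z$ in $\Lloc$, where
  $\rho = P(z,w)$. We may also assume that $s_\eps$ converges weakly$*$ in
  $\mathbf{L^\infty}$ to some $s$, and then $0 \le s \le u$. Define
  \begin{equation*}
    y(t) = \int_0^t s(\tau)\,d\tau,
    \qquad
    (\rho^*,w^*)(t,x) = (\rho,w)(t,x - y(t)) .
  \end{equation*}
  Since $y$ is $V$-Lipschitz, \eqref{eq:bounds} holds, and so do points 2 and 3
  of Definition~\ref{def:sol}. We write $v = v(\rho,w)$ and
  $q = f(z,w,s) = \rho(v-s)$. The superscripts $\pm$ denote traces at
  $\xi = 0\pm$.

  \medskip
  \textbf{Point 1 of Definition~\ref{def:sol}.}
  By~\eqref{eq:consistency}, the step functions with values $\Gamma_j/h$
  converge to $\rho\gamma(w)$. Also $\gamma(w_\eps)q_\eps$ converges weakly$*$
  to $\gamma(w)q$, because $f$ is affine in $s$. Testing~\eqref{eq:cons} and
  summing by parts, we obtain
  \begin{equation}
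    \label{eq:weak}
    \partial_t\left(\rho\,\gamma(w)\right)
    + \partial_\xi\left(\gamma(w)\,q\right) = 0
    \qquad \text{in } ]0,+\infty[\times\R .
  \end{equation}
  Take $\gamma(w) = 1$ and $\gamma(w) = w$, and use the Lipschitz test functions
  $\varphi(t,\xi + y(t))$, with $\varphi$ smooth and compactly supported. This
  gives the two conservation laws for $(\rho^*,w^*)$ in
  $]0,+\infty[\times\R$.

  \medskip
  \textbf{Point 5 of Definition~\ref{def:sol}.}
  Let $\delta > 0$ and $\gamma = 1/(a+\delta)$. By~\eqref{eq:gc},
  $\gamma(W_0)\,q_0 \le V - u_\eps \le V - s_\eps$. The Rankine--Hugoniot
  condition for~\eqref{eq:weak} at $\xi = 0$, and Lemma~\ref{le:trace} applied
  to~\eqref{eq:cons}, give
  \begin{equation*}
    \gamma(w^-)\,q^- = \gamma(w^+)\,q^+ \le V - s
    \qquad \text{for a.e.\ } t .
  \end{equation*}
  Letting $\delta \to 0$ along a sequence, we get
  $q^\pm \le a(w^\pm)(V-s) = F_\alpha(w^\pm,\dot y)$.

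  \medskip
  \textbf{Point 4 of Definition~\ref{def:sol}.}
  Since $q_0 \ge 0$, the same argument with $\gamma = -1$ gives
  $\rho^+(v^+ - s) = q^+ \ge 0$. Hence $s \le v^+$ if $\rho^+ > 0$, while
  $v^+ = V$ if $\rho^+ = 0$. Thus $s \le \min\{u,v^+\}$ a.e.

  For the opposite inequality fix $\kappa \in [0,V]$. Let
  $\chi_j = \mathbf{1}_{\{z_j < \kappa\}}$ and $G_j = \chi_j\,Q_j(\kappa)$. Since
  $E_j(\kappa) > 0$ exactly when $z_j < \kappa$, identity~\eqref{eq:E} gives
  \begin{equation}
    \label{eq:entropy}
    \frac{d}{dt}\pos{E_j(\kappa)}
    = G_j - G_{j+1} + (\chi_{j+1} - \chi_j)\,Q_{j+1}(\kappa) .
  \end{equation}
  If $\chi_{j+1} \ne \chi_j$, then $\kappa$ lies between $z_j$ and $z_{j+1}$.
  So, by Lemma~\ref{le:sign}, the last term is nonpositive for $j \ne -1$.
  By~\eqref{eq:consistency}, the step functions with values $G_j$ converge
  weakly$*$ to
  \begin{equation*}
    G = \frac{f(\min\{z,\kappa\},w,s) - f(\kappa,w,s)}{P(\kappa,w)} .
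  \end{equation*}
  At the AV we have
  \begin{equation*}
    G_0 \le s_\eps - \kappa + \frac{R}{\rho_c}\pos{\kappa - u_\eps} .
  \end{equation*}
  Indeed, if $z_0 \ge \kappa$, then $G_0 = 0$ and
  $s_\eps \ge \kappa - \pos{\kappa - u_\eps}$. If $z_0 < \kappa$, then
  $G_0 = s_\eps - \kappa + q_0/P(\kappa,W_0)$, and
  $q_0 \le R\pos{\kappa - u_\eps}$ by~\eqref{eq:gc}. Lemma~\ref{le:trace},
  applied to~\eqref{eq:entropy}, now yields
  \begin{equation*}
    G^+ \le s - \kappa + \frac{R}{\rho_c}\pos{\kappa - u}
  \end{equation*}
  for a.e.\ $t$ and all rational $\kappa \in [0,V]$. If
  $\kappa \le \min\{u,v^+\}$, then $G^+ = 0$ and this inequality reads
  $s \ge \kappa$. Therefore $s \ge \min\{u,v^+\}$ a.e., and the theorem is
  proved.
\end{proof}

\subsection{Admissibility of the Solution}

Definition~\ref{def:sol} contains no entropy condition. We check that our
solution is nevertheless entropic away from the AV, and that $v$ jumps upward
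at the AV only through the non-classical wave of the Riemann solver
of~\cite{GM}, which saturates the constraint.

\begin{proposition}
  For every $\kappa \in [0,V]$, the solution constructed above satisfies
  \begin{equation*}
    \partial_t \pos{\frac{\rho}{P(\kappa,w)} - 1} + \partial_\xi G \le 0
    \qquad \text{in } \{t > 0,\ \xi \ne 0\}.
  \end{equation*}
  If $a > 0$ on $I$, then for a.e.\ $t$ with $v^- < v^+$ we have $\dot y = u$,
  $w^- = w^+$ and $[z^-,z^+] = J(w^\pm,u)$.
\end{proposition}

\begin{proof}
  The inequality is the limit of~\eqref{eq:entropy}. Along a further
  subsequence, $W_0$ converges a.e.\ to some $\omega$, by Helly's theorem, and
  $q_0$ converges weakly$*$ to some $p \ge 0$. Lemma~\ref{le:trace}
  and~\eqref{eq:weak}, with $\gamma(w) = \pm1$ and $\gamma(w) = \pm w$, give
  $q^\pm = p$ and $w^\pm p = \omega p$.

  For $j = -1$, Lemma~\ref{le:sign} shows that the last term
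  of~\eqref{eq:entropy} can be positive only if $z_{-1} < \kappa \le z_0$ and
  $\kappa \in J(W_0,u_\eps)$. In that case $s_\eps = u_\eps$ and
  $q_0 = F_\alpha(W_0,u_\eps)$. So the limit of~\eqref{eq:entropy} across
  $\xi = 0$ gives, for a.e.\ $t$ and all rational $\kappa \in [0,V]$,
  \begin{equation*}
    G^+ - G^- \le \pos{\kappa - u - \frac{F_\alpha(\omega,u)}{P(\kappa,\omega)}} .
  \end{equation*}
  Suppose $v^- < \kappa < v^+$. Then $\rho^- > 0$ and $p \ge 0$ give
  $s \le v^- < v^+$, so $s = u < V$. The left-hand side equals
  $\kappa - u - p/P(\kappa,w^-)$, and it is positive because $f$ is strictly
  increasing in $z$ on $[0,V]$. Hence
  $p/P(\kappa,w^-) \ge F_\alpha(\omega,u)/P(\kappa,\omega) > 0$. It follows that
  $w^\pm = \omega$ and, by the constraint, $p = F_\alpha(\omega,u)$. Thus
  $z^- < z^+$ are the two zeros $\hat z$, $\check z$ of
  $f(\cdot,\omega,u) - F_\alpha(\omega,u)$.
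\end{proof}

\section{Appendix: A Technical Lemma}

\begin{lemma}
  \label{le:trace}
  Along a sequence with $h \to 0$ and $nh \to +\infty$, let $e_j$ be locally
  Lipschitz and $G_j$ measurable functions of $t \ge 0$, such that $e_j/h$ and
  $G_j$ are uniformly bounded and, for a.e.\ $t$,
  \begin{equation*}
    \dot e_j \le G_j - G_{j+1} \quad (0 \le j < n),
    \qquad G_0 \le b_h .
  \end{equation*}
  Assume that $b_h$ converges weakly$*$ to $b$, that the step functions equal
  to $G_j$ on cell $j$ converge weakly$*$ to $G$, and that $G(t,0+)$ exists for
  a.e.\ $t$. Then $G(t,0+) \le b(t)$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
  Let $|e_j| \le Lh$ and $0 \le \varphi \in \mathbf{C_c^1}(]0,+\infty[)$.
  Summing over $0 \le j < k$ and integrating by parts, we get
  $\int \varphi\,(G_k - b_h)\,dt \le Lkh\,\|\varphi'\|_{\LL}$. Average over
  $\xi \in \,]0,\delta[$, with $k = \lfloor \xi/h \rfloor$, and pass to the
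  limit:
  \begin{equation*}
    \int \varphi(t)\left(\frac1\delta\int_0^\delta G(t,\xi)\,d\xi - b(t)\right)dt
    \le L\delta\,\|\varphi'\|_{\LL} .
  \end{equation*}
  The conclusion follows by dominated convergence as $\delta \to 0$.
\end{proof}

\end{document}
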